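\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\widehat{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\tp}{^\top}
\newcommand{\Sz}{\mathbb{S}_0}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nf}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\nop}[1]{\|#1\|_{\mathrm{op}}}
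\newcommand{\hr}{H\"usler--Reiss}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The Price of Score Matching for Extremes in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Score matching makes \hr\ models for multivariate extremes tractable by avoiding their normalizing constant. How much accuracy this costs, and which weight function to use, have been open questions. We introduce a matrix-valued weight under which score matching reduces to two least-squares fits and returns a valid model. For every dimension~$d$ and every variogram, the asymptotic variance, averaged over the directions of the parameter space, is at most $1+\theta/d\le2$ times the Cram\'er--Rao bound, where $\theta$ is the extremal coefficient. In the worst direction of any smooth submodel, the factor is $O(1+\log\theta)$, and no weight of moderate growth can improve this order. Coordinatewise weights can lose an unbounded factor already for $d=3$. The averaged bound persists in growing dimension once the number of exceedances is much larger than $d\log^2d$. The estimator is then minimax within a factor of two over all variograms, and minimax with the exact constant when $\theta=o(d)$. No eigenvalue, sparsity, or boundedness condition is needed.
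\end{abstract}

\section{Introduction}

The model of \citet{HR89} underlies much of the statistics of spatial extremes \citep{KSH09} and of graphical models for extremes \citep{EH20}. Its likelihood for threshold exceedances in $d$~dimensions contains a normalizing constant that is a sum of $d$~Gaussian probabilities, each of dimension $d-1$. To avoid this constant, \citet{FD18} and \citet{LO23} replaced the likelihood by weighted versions of score matching \citep{Hyv05}. Their methods handle thousands of sites and thousands of parameters, respectively.

The statistical cost of this replacement has not been determined. \citet{FD18} prove asymptotic normality and compare weights by simulation. \citet{LO23} prove an oracle inequality under a restricted-eigenvalue assumption, and they close by asking whether other weights would be more efficient. General theory gives reason for concern. If extremes at different sites are weakly dependent, the distribution of the exceedances has well-separated modes, and its Poincar\'e constant is exponentially large in the variogram. Score matching can be very inefficient for such distributions \citep{KHR23,LKL26}.

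We show that the cost is small for \hr\ models if the weight is chosen well, and we find its exact order. Consider standardized margins and exceedances in the sup-norm, and let $\theta\in[1,d]$ be the extremal coefficient. We construct a convex estimator with the following properties.
\begin{enumerate}
\item[(i)] Averaged over the $d(d-1)/2$ directions of the parameter space, its asymptotic variance is at most $1+\theta/d\le 2$ times that of maximum likelihood. In each single direction of each smooth submodel, the factor is $O(1+\log\theta)$ (Theorem~\ref{thm:low}).
\item[(ii)] No weight of moderate growth removes the logarithm (Theorem~\ref{thm:lower}). Coordinatewise weights of the kind used so far can lose an unbounded factor (Proposition~\ref{prop:old}).
\item[(iii)] The averaged bound already holds with $n\gg d\log^2d$ exceedances, which can be far fewer than the number of parameters. The estimator then attains the exact minimax constant if $\theta=o(d)$ (Theorem~\ref{thm:high}).
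\end{enumerate}

Multimodality does little harm here because of the marginal standardization. In suitable coordinates, the sites are the vertices of a simplex, and standardization forces every likelihood score to be, up to centering, a quadratic polynomial that vanishes at all vertices. Such a function cannot move much mass between modes without also changing their shapes, which score matching detects. We quantify this by a Poincar\'e inequality for these polynomials whose constant is $O(1+\log\theta)$, however far apart the modes are.

\paragraph*{Outline}
Section~\ref{sec:method} describes the model, the weight, and the estimator. Section~\ref{sec:theory} states the main results, Section~\ref{sec:examples} treats computation and examples, and Section~\ref{sec:discussion} lists limitations. The auxiliary results and the proofs are in Appendices~\ref{app:technical} and~\ref{app:proofs}.

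\paragraph*{Further related literature}
The link between the efficiency of score matching and Poincar\'e inequalities restricted to the scores is due to \citet{KHR23}. Matrix-valued weights appear in \citet{Barp19}, and \citet{QR24} study preconditioning. \citet{NY26} characterize exact efficiency, and \citet{KW26} combine several weights by the generalized method of moments. Diffusion-based score matching is efficient \citep{CKMM25}, but it requires Gaussian convolutions of the model, which here are integrals of the same type as the normalizing constant. Within extremes, the constant is explicit for exceedances in the $\ell_1$-norm \citep{EMKS15}, and \citet{ZSB24} reduce other norms to this case by discarding observations. Moment estimators of the variogram \citep{ELV21,HRSE26,HS26} also avoid the constant. We are not aware of a comparison with the Cram\'er--Rao bound, uniform in the dimension and the variogram, for any of these \hr\ estimators.

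\paragraph*{Notation}
We put $m=d-1$, $D=d(d-1)/2$, and $P=I-\one\one\tp/d$. The Euclidean, Frobenius, and operator norms are $|\cdot|$, $\nf{\cdot}$, and $\nop{\cdot}$. The Frobenius inner product is $\langle\cdot,\cdot\rangle$, the positive semidefinite order is $\preceq$, and ${}^+$ denotes the pseudoinverse. The standard normal density in any dimension is $\varphi$, and $\Phi$ is the univariate distribution function. We write $\En$ for the sample average. The functions $\exp$ and $\log$ act componentwise. The letter $C$ denotes numerical constants, which may change from line to line.

\section{Method}\label{sec:method}

\subsection{The \hr\ Model}

Let $d\ge2$, let $\Sz$ be the space of symmetric $d\times d$ matrices with zero diagonal, and put $\Sigma_\Delta=-P\Delta P/2$ for $\Delta\in\Sz$. The variogram matrices form the open cone
\[
\cG=\{\Gamma\in\Sz:\ \Sigma_\Gamma\text{ is positive definite on }\one^\perp\},
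\]
and $\Theta=\Sigma_\Gamma^+$ is the precision matrix of \citet{HES25}. Let $W$ be a centered Gaussian vector with $\Var(W_j-W_k)=\Gamma_{jk}$, and let $V_j=\exp(W_j-\Var(W_j)/2)$. The exponent measure is $\int_0^\infty s^{-2}\,\PP\{sV\in\cdot\}\,\mathrm ds$. It depends on $W$ only through $\Gamma$, also for $\Gamma$ in the closure of $\cG$ \citep{KSH09}.

Exceedances are defined by a norm $r$ on $\R^d$ that is nondecreasing in the absolute value of each coordinate and equals one at the standard basis vectors. Every $\ell_p$-norm qualifies. The data $X_1,\dots,X_n$ are independent copies of a \hr\ Pareto vector $X$, whose law is the normalized restriction of the exponent measure to $\{r>1\}$. The normalizing constant and the extremal coefficient are
\[
c_\Gamma=\E\,r(V)\qquad\text{and}\qquad\theta=\theta_\Gamma=\E\max_jV_j .
\]
They satisfy $1\le\theta\le c_\Gamma\le d$ and coincide for the sup-norm. We also put
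\[
\tau=\min\Bigl\{c_\Gamma,\ 1+\max_{j,k}\Gamma_{jk}\Bigr\}\le d .
\]

Let $Y=P\log X$. Integrating over the radial variable gives
\begin{equation}\label{eq:polar}
\E\bigl[h(Y)\,\mathbf 1\{r(X)>s\}\bigr]=\frac{\E[h(P\log V)\,r(V)]}{s\,c_\Gamma}\qquad(s\ge1,\ h\ge 0).
\end{equation}
Hence $r(X)$ is standard Pareto and independent of $Y$, and $Y$ is sufficient for $\Gamma$.

\subsection{A Matrix-Valued Weight}

The function $u\mapsto\log r(e^u)$ is Lipschitz. It is also convex, being a supremum of functions $\log\sum_jv_je^{u_j}$ with $v\ge0$. Its gradient
\[
g(u)=\nabla_u\log r(e^u)
\]
exists almost everywhere, is a probability vector, and satisfies $g(u)=g(Pu)$. For the sup-norm, $g$ is the indicator of the largest coordinate.

\begin{lemma}[Score functions]\label{lem:score}
For each $y\in\one^\perp$, exactly one vector $\lambda=\lambda_\Gamma(y)$ satisfies
\begin{equation}\label{eq:lambda}
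\one\tp\lambda=1\qquad\text{and}\qquad y+\tfrac12P\Gamma\lambda=0 .
\end{equation}
The map $\lambda_\Gamma$ is affine with linear part $\Theta$. The log-density of $Y$ on $\one^\perp$ has gradient $g-\lambda_\Gamma$, and the log-density of $\log X$ has gradient $-\lambda_\Gamma(Pu)$ in the interior of its support.
\end{lemma}

Score matching compares such gradients in a weighted norm. In the coordinates $u=\log x$, the weights of \citet{FD18} and \citet{LO23} are diagonal matrices $\diag(\omega_1(u),\dots,\omega_d(u))$, chosen so that no boundary terms arise at $\{r=1\}$. We propose the weight
\begin{equation}\label{eq:weight}
\mathfrak W(u)=\bigl(I-\one g(u)\tp\bigr)\,\Sigma_\Gamma\,\bigl(I-g(u)\one\tp\bigr).
\end{equation}
Its range is tangent to the level sets of $r$, so observations near the threshold need not be downweighted. Using \eqref{eq:weight} amounts to matching the scores of $Y$, whose support has no boundary, with the constant weight $\Sigma_\Gamma$.

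\subsection{Score-Matching Estimator}

We proceed in two steps, which estimate the weight along the way. We first minimize Hyv\"arinen's criterion $\En[|g(Y)-\lambda(Y)|^2/2-\dv\lambda(Y)]$ over all affine maps $\lambda$ on $\one^\perp$ with $\one\tp\lambda=1$. Let $\widehat S$ be the empirical covariance of $Y$ and $\widehat S_g$ the empirical cross-covariance of $g(Y)$ and $Y$, both with divisor~$n$. The minimizer and its symmetrized linear part are
\begin{equation}\label{eq:stepone}
\widehat\lambda(y)=\En g(Y)+\widehat\Lambda\,(y-\En Y),\qquad
\widetilde\Theta=\tfrac12\bigl(\widehat\Lambda+\widehat\Lambda\tp\bigr),\qquad\text{where }\widehat\Lambda=(P+\widehat S_g)\widehat S^+ .
\end{equation}
Score matching with a constant weight over a smaller model is the same as making $\lambda_{\Gamma'}$ close to $\widehat\lambda$ in the weighted empirical norm. By \eqref{eq:lambda},
\[
\Sigma_{\Gamma'}\bigl(\lambda_{\Gamma'}(y)-\widehat\lambda(y)\bigr)=y+\tfrac12P\Gamma'\widehat\lambda(y),
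\]
and the right-hand side is affine in $\Gamma'$. Estimating the weight $\Sigma_\Gamma$ by $\Sigma_{\Gamma'}\widetilde\Theta\Sigma_{\Gamma'}$ therefore gives a least-squares problem.

\begin{definition}[Estimator]\label{def:estimator}
Given a model $\cM\subset\cG$, let
\[
\widehat\Gamma\in\argmin_{\Gamma'\in\cM:\ \Sigma_{\Gamma'}\succeq\widetilde\Theta^+/2}\
\En\Bigl[\bigl(Y+\tfrac12P\Gamma'\widehat\lambda(Y)\bigr)\tp\widetilde\Theta\bigl(Y+\tfrac12P\Gamma'\widehat\lambda(Y)\bigr)\Bigr].
\]
If $\widehat S$ or $\widetilde\Theta$ is not positive definite on $\one^\perp$, or if no minimizer exists, let $\widehat\Gamma$ be a fixed element of~$\cM$.
\end{definition}
\noindent
The program is convex whenever $\cM$ is, in particular for the full model $\cM=\cG$. It involves no tuning parameter, no integral, and no simulation. The side constraint only keeps the solution away from the boundary of $\cG$.

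\section{Statistical Theory}\label{sec:theory}

Let $\cI=\cI_\Gamma$ be the Fisher information of one exceedance, viewed as a quadratic form on $\Sz$. Thus $\cI(\Delta)/2$ is the quadratic approximation to the Kullback--Leibler divergence between the laws at $\Gamma$ and $\Gamma+\Delta$. In a submodel, we restrict quadratic forms to the tangent space and identify them with their matrices in a basis of that space.

\paragraph*{Low-dimensional theory}
We first let $n\to\infty$ with $d$ fixed. The result covers the full model, graphical models with a given graph, and regular parametric families of spatial variograms.

\begin{theorem}[Efficiency]\label{thm:low}
Let $\cM$ be an embedded $C^1$-submanifold of $\cG$, and let $\cT$ be its tangent space at the true parameter $\Gamma\in\cM$. Then $\sqrt n(\widehat\Gamma-\Gamma)$ converges in distribution to a centered normal law on $\cT$, whose covariance $\cV$ satisfies
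\[
\cV\preceq120\,(1+\log\theta)\,\cI^{-1}
\qquad\text{and}\qquad
\tr(\cI\cV)\le\dim\cT+\frac{(d-1)\,\tau}{2}.
\]
In the full model, in particular,
\begin{equation}\label{eq:average}
\frac{\tr(\cI\cV)}{D}\le1+\frac\tau d\le2 .
\end{equation}
\end{theorem}
\noindent
The eigenvalues of $\cI\cV$ are the factors by which the variance exceeds that of maximum likelihood. The first bound controls the largest factor, and \eqref{eq:average} controls their mean. If $\tau=o(d)$, the mean tends to one. The normalizing constant then becomes statistically negligible as the dimension grows, which is when it becomes expensive to compute.

\begin{remark}[Domain of attraction]\normalfont
The proof uses the data only through a law of large numbers for the first two moments of $Y$ and a central limit theorem for the averages of $(\lambda_\Gamma-g)(Y)\,(1,Y\tp)$. Moreover, $g$ is bounded and almost everywhere continuous. Theorem~\ref{thm:low} therefore extends to independent exceedances over rising thresholds if their log-ratios converge weakly to $Y$ with bounded fifth moments and the bias of these averages is $o(n^{-1/2})$.
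\end{remark}

\paragraph*{Other weights}
Our estimator differs from that of \citet{LO23} in two ways. Their weight is diagonal, with $\omega_j(u)=u_j^2$ in the numerical work. They also fit an enlarged model, in which $\log X$ has a density proportional to $\exp(\mu\tp u-u\tp\Theta u/2)$ with $\mu$ free. When the margins are standardized, either choice can cost an unbounded factor.

\begin{proposition}[Diagonal weights and free location]\label{prop:old}
Let $d=3$.
\begin{enumerate}
\item[(i)] Let $\omega_1,\omega_2,\omega_3\ge0$ be locally Lipschitz, and let them and their gradients grow at most polynomially in $u$. Suppose that $\omega_1>0$ almost everywhere on the planar region $\{u_1=u_2,\ r(e^u)>1\}$. Then there are one-parameter models in which the sandwich variance of score matching with weight $\diag(\omega_1,\omega_2,\omega_3)$ exceeds $\cI^{-1}$ by an arbitrarily large factor.
\item[(ii)] Let $\Gamma_{12}=\Gamma_{23}=1+\eta^2$ and $\Gamma_{13}=4$, where $0<\eta\le1$. Every estimator of $\Gamma_{13}$ that is regular in the enlarged model has asymptotic variance at least $2$. For $\cM=\cG$, the asymptotic variance of $\widehat\Gamma_{13}$ is at most $800\eta^2$.
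\end{enumerate}
\end{proposition}

We next show that the logarithm in Theorem~\ref{thm:low} cannot be avoided. Put $U=\log X$. We call a square-integrable $\psi(U)$ a \emph{Stein function with field $F$} if
\[
\E[\psi(U)h(U)]=\E[F(U)\tp\nabla h(U)]
\]
for all bounded smooth $h$ with bounded gradient. Consider a one-parameter model with likelihood score $s$, and any matrix-valued weight $\mathfrak W$ for which the integration by parts behind score matching is valid. The influence function $\psi$ of score matching is then a Stein function with field $\mathfrak W\nabla s/\E[\nabla s\tp\mathfrak W\nabla s]$. It satisfies $\E[\psi s]=1$, and the asymptotic variance is $\E\psi^2$.

\begin{theorem}[The logarithm is necessary]\label{thm:lower}
Let $r$ be the sup-norm, and let $d\ge4$ be a power of two. There are one-parameter models $t\mapsto\Gamma_L(t)$, indexed by $L\ge2$, such that the largest entry of $\Gamma_L(0)$ is $L^2+O(1)$ and the following holds. Let $s_L$ and $\cI_L$ be the likelihood score and the Fisher information at $t=0$. If $\psi_L$ are Stein functions with $\E[\psi_Ls_L]=1$ whose fields satisfy $\E|F_L|^2\le\exp(L^2/9)$ for all large $L$, then
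\[
\liminf_{L\to\infty}\ \cI_L\,\E\psi_L^2\ \ge\ 1+\frac{\log d}{250}.
\]
\end{theorem}
\noindent
Since $\theta\le d$, the weight \eqref{eq:weight} is optimal in the worst case up to a numerical factor. Its own field grows polynomially in $L$, while its competitors may depend on the true parameter and may be exponentially large in the variogram. Some growth condition is needed: by solving a Poisson equation, one can write the likelihood score itself as a Stein function, with a field that encodes the normalizing constant.

\paragraph*{High-dimensional theory}
We now allow $d$ to grow with $n$ in the full model. For an estimator $\widetilde\Gamma$ with values in $\Sz$ and a truncation level $T\ge1$, define
\[
\risk_T(\widetilde\Gamma,\Gamma)=\E_\Gamma\min\Bigl\{\frac nD\,\cI_\Gamma(\widetilde\Gamma-\Gamma),\ T\Bigr\}.
\]
The scaling makes the Cram\'er--Rao bound equal to one. The truncation is the usual one of asymptotic minimax theory.

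\begin{theorem}[Minimax risk]\label{thm:high}
Let $\cM=\cG$, $d\ge2$, $n\ge1$, and $T\ge1$. For every $\Gamma\in\cG$,
\begin{equation}\label{eq:upper}
\risk_T(\widehat\Gamma,\Gamma)\le1+\frac\tau d+CT\Bigl(\frac{d\log^2(ed)}n\Bigr)^{1/3}.
\end{equation}
Conversely, for every estimator $\widetilde\Gamma$ and every $\gamma>0$,
\begin{equation}\label{eq:minimax}
\sup_{\Gamma\in\cG:\ \max_{j,k}\Gamma_{jk}\le\gamma}\risk_T(\widetilde\Gamma,\Gamma)\ge\Bigl(1-\frac CT\Bigr)\frac n{n+2d}.
\end{equation}
\end{theorem}
\noindent
Suppose that $n/(d\log^2d)\to\infty$, and let $T\to\infty$ slowly enough. The risk of $\widehat\Gamma$ is then at most $2+o(1)$ over all of $\cG$, while the minimax risk is at least $1-o(1)$. On any class $\{\tau\le\tau_d\}$ with $2\le\tau_d=o(d)$, the two bounds agree and the minimax risk tends to one. The loss dominates the relative error of $\Sigma_\Gamma$, since Lemmas~\ref{lem:likelihood} and~\ref{lem:curvature} give
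\begin{equation}\label{eq:gaussinfo}
\cI_\Gamma(\Delta)\ge\tfrac12\tr\bigl[(\Sigma_\Delta\Theta)^2\bigr].
\end{equation}

\section{Algorithm and Examples}\label{sec:examples}

\subsection{Algorithm}

Consider the full model, and put $Q_1=\En[\widehat\lambda(Y)\widehat\lambda(Y)\tp]$ and $Q_2=\En[Y\widehat\lambda(Y)\tp]$. The minimizer over $\Sz$ without the side constraint is characterized by the condition that
\[
\widetilde\Theta\Gamma'Q_1+Q_1\Gamma'\widetilde\Theta+2\bigl(\widetilde\Theta Q_2+Q_2\tp\widetilde\Theta\bigr)
\]
be diagonal. This is a Lyapunov equation with $d$ Lagrange multipliers. After diagonalizing $\widetilde\Theta$ and $Q_1$ simultaneously, each multiplier costs $O(d^3)$ operations, for a total of $O(nd^2+d^4)$. If the solution violates the side constraint, one solves a convex quadratic program with a single semidefinite constraint instead.

\subsection{Examples}

We evaluate \eqref{eq:average} at three types of true variograms, for the sup-norm.
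\begin{itemize}
\item \citet{LO23} simulate from $\Gamma_{jk}=|j-k|/\sqrt d$. For $d=80$, the mean variance factor is at most $1.13$.
\item For sites in a fixed compact domain and a Brown--Resnick process with continuous paths and nondegenerate variogram matrices, $\theta$ stays bounded as sites are added. The mean factor is $1+O(1/d)$, and the largest factor stays bounded in every submodel.
\item On a $\sqrt d\times\sqrt d$ integer grid with $\Gamma_{jk}=|s_j-s_k|^\alpha$ and $0<\alpha<2$, distant sites are nearly independent. The mean factor is nevertheless $1+O(d^{\alpha/2-1})$.
\end{itemize}

\section{Discussion}\label{sec:discussion}

With the weight \eqref{eq:weight}, avoiding the normalizing constant costs at most a factor of two on average and a factor of order $1+\log\theta$ in the worst direction. For the worst direction, we have determined only the order: the constants in Theorems~\ref{thm:low} and~\ref{thm:lower} are far apart.

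Our benchmark is the uncensored likelihood with known margins. Estimated margins and censoring change the information bound and are not treated here. In particular, a free location $\mu$ is appropriate if the marginal scales are unknown. The estimator also needs $n\ge d$. It remains open whether a regularized version is similarly efficient for sparse models with $n<d$.

\appendix

\section{Further Technical Results}\label{app:technical}

\subsection{Simplex Coordinates}

We use the classical correspondence between variograms and simplices; see \citet{Dev22} for an account of Fiedler's work on it. Fix $\Gamma\in\cG$ and affinely independent points $a_1,\dots,a_d\in\R^m$ with $|a_j-a_k|^2=\Gamma_{jk}$. The $d\times m$ matrix $A=P(a_1,\dots,a_d)\tp$ satisfies $AA\tp=\Sigma_\Gamma$ and $AA^+=P$. The map
\[
y(z)=-\tfrac12P\bigl(|z-a_j|^2\bigr)_{j\le d}
\]
is an affine bijection from $\R^m$ to $\one^\perp$ with linear part $A$. In \eqref{eq:polar}, take $W_j$ to be the inner product of $a_j$ with a standard normal vector. This shows that $Y=y(Z)$, where $Z$ has the density
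\begin{equation}\label{eq:p}
p(z)=\frac1{c_\Gamma}\,r\bigl(\varphi(z-a_1),\dots,\varphi(z-a_d)\bigr).
\end{equation}
For the sup-norm, $p$ is the Shtarkov density of the point set and $c_\Gamma$ is its Wills functional \citep{Mou23}. We regard $g$ and $\lambda=\lambda_\Gamma$ as functions of $z$, and we put
\[
\zeta(z)=-\nabla\log p(z)=z-\sum\nolimits_jg_j(z)a_j .
\]
For $\Delta\in\Sz$, let $q_\Delta=-\lambda\tp\Delta\lambda/4$, and let $2B_\Delta$ be its Hessian in $z$.

\begin{lemma}[Likelihood scores]\label{lem:likelihood}
The map $\Delta\mapsto q_\Delta$ is a linear bijection from $\Sz$ onto the polynomials of degree at most two that vanish at $a_1,\dots,a_d$. It satisfies
\[
\Delta_{jk}=2(a_j-a_k)\tp B_\Delta(a_j-a_k),\qquad A\nabla q_\Delta=-\tfrac12P\Delta\lambda,\qquad\Sigma_\Delta=2AB_\Delta A\tp .
\]
The likelihood score in direction $\Delta$ is $q_\Delta(Z)-\E q_\Delta(Z)$, so that $\cI(\Delta)=\Var q_\Delta(Z)$.
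\end{lemma}

\subsection{Residuals}

Draw a label $J$ with $\PP\{J=j\mid Z\}=g_j(Z)$, and define the residual $\xi=Z-a_J$. Then $\E[\xi\mid Z]=\zeta(Z)$. For the sup-norm, $a_J$ is the vertex nearest to $Z$. The next lemma is the main tool.

\begin{lemma}[Residuals]\label{lem:residual}
For all $v\in\R^m$, all $0\preceq Q\preceq I$, and all symmetric $B$,
\begin{align}
\E\exp(v\tp\xi)&\le\exp(|v|^2/2),\label{eq:subg}\\
\E\exp(-\xi\tp Q\xi/2)&\le\theta\,\det(I+Q)^{-1/2},\label{eq:laplace}\\
\E(\xi\tp B\xi-\tr B)^2&\le160\,(1+\log\theta)\nf B^2 .\label{eq:quad}
\end{align}
In particular, $\E\xi=0$ and $\E[\zeta\zeta\tp]\preceq\E[\xi\xi\tp]\preceq I$.
\end{lemma}

\subsection{Curvature}

For an affine field $F$ on $\R^m$, let $\cS F=\dv F-\zeta\tp F$, and put $\cL q=\cS\nabla q$. The density $p$ is locally Lipschitz with Gaussian tails, so integration by parts gives
\begin{equation}\label{eq:stein}
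\E[h\,\cS F]=-\E[F\tp\nabla h]\qquad\text{for all polynomials }h .
\end{equation}
Here and below, functions inside expectations are evaluated at $Z$. Let
\[
S=\Cov(Z)\qquad\text{and}\qquad w(z)=\bigl(1,\ S^{-1/2}(z-\E Z)\bigr)\in\R^d .
\]
Every affine field is $F=Mw$ for a unique $M\in\R^{m\times d}$, and $\E|F|^2=\nf M^2$. In particular, $\nabla q_\Delta=M_\Delta w$ with $M_\Delta=[\nabla q_\Delta(\E Z),\ 2B_\Delta S^{1/2}]$. Define the quadratic forms
\[
\cH(\Delta)=\E|\nabla q_\Delta|^2=\nf{M_\Delta}^2\qquad\text{and}\qquad\cK(\Delta)=\E(\cL q_\Delta)^2 .
\]

\begin{lemma}[Curvature]\label{lem:curvature}
It holds that $S\succeq I$, that $|w(a_j)|^2\le\tau$ for all $j$, and that $\E(\cS F)^2\le2\,\E|F|^2$ for all affine $F$. Moreover,
\[
4\nf{B_\Delta}^2\le\cH(\Delta),\qquad\cK\preceq2\cH,\qquad\tfrac12\cH\preceq\cI\preceq60\,(1+\log\theta)\,\cH .
\]
\end{lemma}
\noindent
The last bound is the Poincar\'e inequality announced in the introduction.

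\subsection{Linearization}

Let $\widehat G=\En[ww\tp]$ and $N=\E[\zeta w\tp]-\En[\zeta w\tp]$. By \eqref{eq:stein},
\begin{equation}\label{eq:N}
\langle N,M\rangle=\En\,\cS(Mw)\qquad\text{for all }M\in\R^{m\times d}.
\end{equation}
For $0<t\le1$, let $\cE_t$ be the event that $\nop{\widehat G-I}\le t$ and $\nop N\le t$.

\begin{lemma}[Noise]\label{lem:noise}
Every fixed orthogonal projection $\Pi$ on $\R^{m\times d}$ satisfies $\E\nf{\Pi N}^2\le2\operatorname{rank}(\Pi)/n$. Moreover, $\PP(\cE_t^c)\le Cd\log(ed)/(nt^2)$.
\end{lemma}

Let $\mathfrak o(\Delta)$ be the objective of Definition~\ref{def:estimator} at $\Gamma'=\Gamma+\Delta$.

\begin{lemma}[Linearization]\label{lem:linear}
There is a numerical constant $t_0\in(0,1/8]$ such that the following holds on $\cE_t$ for $t\le t_0$. The matrix $\widehat S$ is positive definite on $\one^\perp$, and $\nop{A\tp\widetilde\Theta A-I}\le2t$. The quadratic part $\widehat\cH$ of $\mathfrak o$ satisfies $\cH/2\preceq\widehat\cH\preceq2\cH$. If $\mathfrak o(\Delta)\le\mathfrak o(0)$, then $\nf{M_\Delta}\le C\nf N$. If, in addition, the derivative of $\mathfrak o$ at $\Delta$ in direction $\Delta'$ vanishes, then
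\begin{equation}\label{eq:foc}
|\langle N+M_\Delta,M_{\Delta'}\rangle|\le Ct\,\nf N\nf{M_{\Delta'}} .
\end{equation}
\end{lemma}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:score}}

\begin{proof}
Let $\lambda$ be the barycentric coordinates of $z$, so that $z=\sum_j\lambda_ja_j$ and $\one\tp\lambda=1$. Expanding squares gives $|z-a_j|^2=(\Gamma\lambda)_j-\lambda\tp\Gamma\lambda/2$, and hence $y(z)=-P\Gamma\lambda/2$. Solutions of \eqref{eq:lambda} for $y$ and $y'$ satisfy $y-y'=\Sigma_\Gamma(\lambda-\lambda')$ with $\lambda-\lambda'\in\one^\perp$. This gives uniqueness and the linear part.

By \eqref{eq:p}, $\nabla_z\log p=\sum_j(g_j-\lambda_j)a_j=A\tp(g-\lambda)$. Since $\nabla_z=A\tp\nabla_y$ and $A\tp$ is injective on $\one^\perp$, the gradient in $y$ is $g-\lambda$. By \eqref{eq:polar}, the density of $\log X$ on its support is proportional to the density of $Y$ at $Pu$ divided by $r(e^u)$. The division removes the term $g$.
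\end{proof}

\subsection{Proof of Lemma~\ref{lem:likelihood}}

\begin{proof}
Every polynomial of degree at most two is a unique quadratic form in the barycentric coordinates, and the diagonal entries of this form are the values at the vertices. This gives the bijection. The three identities follow because $\lambda(a_j)$ is the $j$th basis vector and $\lambda$ has Jacobian $(A^+)\tp$.

By \eqref{eq:p} and homogeneity, the density of $Y$ is $r(e^y)\varrho_\Gamma(y)/c_\Gamma$, where, for every $j$, the function $e^{y_j}\varrho_\Gamma(y)$ is the density of the image of $\mathcal N(a_j,I)$ under $y(\cdot)$. This image is normal with covariance $\Sigma_\Gamma$, and its mean is the $j$th column of $-P\Gamma/2$. The derivative $\dot\ell$ of $\log\varrho_\Gamma$ in direction $\Delta$ is therefore a quadratic polynomial. Its leading part is $y\tp\Theta\Sigma_\Delta\Theta y/2$, or $z\tp B_\Delta z$ in the coordinates $z$.

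Each $e^{y_j}\varrho_\Gamma$ integrates to one for all $\Gamma$. Hence $\dot\ell$ has mean zero under each $\mathcal N(a_j,I)$, that is, $\dot\ell(a_j)=-\tr B_\Delta$. Thus $\dot\ell+\tr B_\Delta-q_\Delta$ is affine and vanishes at all vertices, so it is zero. The constant $c_\Gamma$ contributes only the centering.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:residual}}

\begin{proof}
\emph{Step 1: the Laplace transforms.}
Put $x(z)=(\varphi(z-a_j))_j$. The joint density of $(J,Z)$ is $\partial_jr(x(z))\,\varphi(z-a_j)/c_\Gamma$. Since $r$ is a norm, $\nabla r(x)\tp x'\le r(x')$ for all $x'$. Therefore, for $h\ge0$,
\begin{equation}\label{eq:key}
\E h(\xi)\le\frac1{c_\Gamma}\int r\bigl((\varphi h)(z-a_1),\dots,(\varphi h)(z-a_d)\bigr)\,\mathrm dz .
\end{equation}
For $h(z)=\exp(v\tp z)$, we have $(\varphi h)(z)=e^{|v|^2/2}\varphi(z-v)$. A translation in \eqref{eq:key} gives \eqref{eq:subg}. Expanding \eqref{eq:subg} at $v=0$ and using Jensen's inequality gives the claims on the first two moments.

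For $h(z)=\exp(-z\tp Qz/2)$, we have $(\varphi h)(z)=\varphi((I+Q)^{1/2}z)$. Put $\Gamma^Q_{jk}=(a_j-a_k)\tp Q(a_j-a_k)$. After a linear change of variables, the right-hand side of \eqref{eq:key} equals $\det(I+Q)^{-1/2}c_{\Gamma+\Gamma^Q}/c_\Gamma$. Let $V,V',V''$ be independent log-normal vectors with unit means and variograms $\Gamma,\Gamma^Q,\Gamma^{I-Q}$. Variograms add under componentwise products. Monotonicity of $r$ and Jensen's inequality give
\[
c_{\Gamma+\Gamma^Q}=\E\,r\bigl((V_jV'_j)_j\bigr)\le c_\Gamma\,\E\max_jV'_j\le c_\Gamma\,\E\max_jV'_jV''_j=c_\Gamma\,\theta .
\]
This proves \eqref{eq:laplace}.

\emph{Step 2: large values of the quadratic form.}
Let $B\succeq0$ with $\nf B=1$, and put $\Xi=\tr B-\xi\tp B\xi$ and $\ell=1+\log\theta$. As in \citet{HKZ12}, we introduce an independent standard normal vector $Z'$ and use \eqref{eq:subg}. For $0\preceq Q\preceq I$, this gives
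\begin{equation}\label{eq:hkz}
\E e^{\xi\tp Q\xi/4}=\E e^{\xi\tp(Q/2)^{1/2}Z'}\le\E e^{(Z')\tp QZ'/4}=\det(I-Q/2)^{-1/2}.
\end{equation}
Take $Q=B$. Since $-\log(1-x)\le x+x^2$ on $[0,1/2]$, we get $\E e^{-\Xi/4}\le e^{1/8}$. Hence $\PP\{-\Xi>1/2+s\}\le e^{-s/4}$ for $s\ge0$, and $\E\Xi_-^2\le(1/2+4\sqrt2)^2\le38$.

\emph{Step 3: small values of the quadratic form.}
Split $B=B_1+B_2$ spectrally, where $B_1$ carries the eigenvalues larger than $\ell^{-1/2}$. Then $\tr B_1\le\sqrt\ell$, so that $\Xi\le\sqrt\ell+\Xi_2$ with $\Xi_2=\tr B_2-\xi\tp B_2\xi$. Apply \eqref{eq:laplace} to $Q=\sqrt\ell\,B_2$. Since $\log(1+x)\ge x-x^2/2$,
\[
\E\exp\bigl(\sqrt\ell\,\Xi_2/2\bigr)\le\theta\exp\bigl(\nf Q^2/4\bigr)\le\exp(5\ell/4).
\]
Hence $\PP\{\Xi>\frac72\sqrt\ell+s\}\le e^{-s/2}$, and $\E\Xi_+^2\le(\frac72+2\sqrt2)^2\ell\le41\ell$. With Step~2, $\E\Xi^2\le80\ell$. For a general symmetric $B$, apply this to its positive and negative parts, and use $(\nf{B_+}+\nf{B_-})^2\le2\nf B^2$.
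\end{proof}

\subsection{Proof of Lemma~\ref{lem:curvature}}

\begin{proof}
\emph{Step 1: the covariance and the vertices.}
By \eqref{eq:stein}, $\E[\zeta(Z-\E Z)\tp]=I$. The Cauchy--Schwarz inequality and $\E[\zeta\zeta\tp]\preceq I$ give $|v|^2\le|v|(v\tp Sv)^{1/2}$, that is, $S\succeq I$. An affine field $F$ with Jacobian $F'$ thus satisfies $\nf{F'}^2\le\E|F|^2$. In particular, $4\nf{B_\Delta}^2\le\cH(\Delta)$.

The point $\E Z=\E a_J$ lies in the simplex, so $|w(a_j)|^2\le1+\max_{k,l}\Gamma_{kl}$. Also $\varphi(\cdot-a_j)\le c_\Gamma\,p$, because $r$ dominates the sup-norm. For every unit vector $v$, Jensen's inequality then gives
\[
\bigl(v\tp w(a_j)\bigr)^2\le\int\bigl(v\tp w(z)\bigr)^2\varphi(z-a_j)\,\mathrm dz\le c_\Gamma\,\E(v\tp w)^2=c_\Gamma .
\]
Hence $|w(a_j)|^2\le\tau$.

\emph{Step 2: the variance of $\cS F$.}
We have $p\propto\varphi e^f$ with $f$ convex and Lipschitz. Suppose first that $f$ is smooth with bounded Hessian. Integrating by parts twice gives the Bochner identity \citep{BGL14}
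\[
\E(\cS F)^2=\E\bigl[F\tp(I-\nabla^2f)F\bigr]+\E[\zeta\tp F'F]=\E\bigl[F\tp(I-\nabla^2f)F\bigr]+\tr\bigl[(F')^2\bigr].
\]
By convexity, this is at most $\E|F|^2+\nf{F'}^2$. In general, mollify $f$. The mollifications are convex and converge uniformly, and their gradients converge boundedly almost everywhere. The inequality therefore persists, and Step~1 gives $\E(\cS F)^2\le2\E|F|^2$. In particular, $\cK\preceq2\cH$. By \eqref{eq:stein}, $\cH(\Delta)=-\Cov(q_\Delta,\cL q_\Delta)\le(2\,\cI(\Delta)\cH(\Delta))^{1/2}$, so $\cH\preceq2\cI$.

\emph{Step 3: the Poincar\'e inequality.}
Let $q=q_\Delta$ and $B=B_\Delta$. Since $q(a_J)=0$, Taylor's formula at $Z$ and at $a_J$ gives
\begin{equation}\label{eq:taylor}
q(Z)=\xi\tp\nabla q(Z)-\xi\tp B\xi=\xi\tp\nabla q(a_J)+\xi\tp B\xi .
\end{equation}
We have $\E[\xi\tp\nabla q(Z)\mid Z]=2\tr B-\cL q$. The first equality in \eqref{eq:taylor} therefore yields
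\[
q-\tr B=-\cL q+\E[\tr B-\xi\tp B\xi\mid Z].
\]
By \eqref{eq:quad} and the previous steps,
\[
\cI(\Delta)^{1/2}\le\bigl(\sqrt2+\sqrt{40(1+\log\theta)}\bigr)\cH(\Delta)^{1/2}.
\]
It remains to note that $(\sqrt2+\sqrt{40})^2\le60$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:noise}}

\begin{proof}
By \eqref{eq:N} and Lemma~\ref{lem:curvature}, $\E\langle N,M\rangle^2\le2\nf M^2/n$. Summing over an orthonormal basis gives the first claim.

For the second claim, we may assume $n\ge d\log(ed)$. By \eqref{eq:hkz} with $Q=I$, we have $\PP\{|\xi|^2>2m+s\}\le e^{-s/4}$. Hence $\Upsilon=\E[(|\xi|^2-2m)_+\mid Z]$ satisfies $\E e^{\Upsilon/8}\le2$. Let $v=(w(Z),\zeta(Z))\in\R^{2d-1}$. Since $|w(Z)|\le\sqrt d+|\xi|$ and $|\zeta|^2\le\E[|\xi|^2\mid Z]$,
\[
|v|^2\le2d+3\,\E[|\xi|^2\mid Z]\le8d+3\Upsilon .
\]
Both diagonal blocks of $\E[vv\tp]$ are at most $I$, so $\E[vv\tp]\preceq2I$. It follows that
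\[
\nop{\E[|v|^2vv\tp]}\le16d+3\,\E[\Upsilon|v|^2]\le Cd
\qquad\text{and}\qquad
\E\max_{i\le n}|v_i|^4\le C(d+\log n)^2 .
\]
By \citet[Theorem~I]{Tro16}, independent centered symmetric $k\times k$ matrices $H_i$ satisfy
\[
\E\nop{\textstyle\sum_iH_i}^2\le C\log(2k)\,\nop{\textstyle\sum_i\E H_i^2}+C\log^2(2k)\,\E\max_i\nop{H_i}^2 .
\]
With $H_i=(v_iv_i\tp-\E[vv\tp])/n$, this gives $\E\nop{\En[vv\tp]-\E[vv\tp]}^2\le Cd\log(ed)/n$. Both $\widehat G-I$ and $-N$ are blocks of this matrix, so Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:linear}}

\begin{proof}
Since $\widehat G$ is invertible, $\widehat S$ is positive definite on $\one^\perp$. Define the affine field $e$ by
\[
z+e(z)=\sum\nolimits_j\widehat\lambda_j(y(z))\,a_j ,
\]
so that $\widehat\lambda(y(z))=\lambda(z+e(z))$. In the coordinates $z$, formula \eqref{eq:stepone} says that $\En e=-\En\zeta$ and that the empirical cross-covariances of $e$ and of $\zeta$ with $Z$ sum to $I$. Equivalently, $\En[e\tp F]=\En\,\cS F$ for all affine $F$. By \eqref{eq:N}, $e=Rw$ with $R=N\widehat G^{-1}$. Hence
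\[
\nop R\le2t\qquad\text{and}\qquad\nf{R-N}\le2t\nf N .
\]
The matrix $\Omega=A\tp\widetilde\Theta A$ is the symmetric part of the Jacobian of $z+e(z)$. Since $S\succeq I$, we get $\nop{\Omega-I}\le2t$.

By \eqref{eq:lambda} and Lemma~\ref{lem:likelihood},
\[
y(z)+\tfrac12P(\Gamma+\Delta)\,\lambda(z+e(z))=-A\bigl(e(z)+\nabla q_\Delta(z+e(z))\bigr)=-A\,(R+M_\Delta+2B_\Delta R)\,w(z).
\]
Thus $\mathfrak o(\Delta)=\nf{\Omega^{1/2}(R+M_\Delta+2B_\Delta R)\widehat G^{1/2}}^2$, where $\nf{2B_\Delta R}\le2t\nf{M_\Delta}$. Expanding the square gives $\mathfrak o(\Delta)=\mathfrak o(0)+2\widehat b(\Delta)+\widehat\cH(\Delta)$ with a linear form $\widehat b$ and
\[
|\widehat b(\Delta)-\langle N,M_\Delta\rangle|\le Ct\nf N\nf{M_\Delta},\qquad|\widehat\cH(\Delta)-\cH(\Delta)|\le Ct\,\cH(\Delta).
\]
For small $t_0$, this gives $\cH/2\preceq\widehat\cH\preceq2\cH$. If $\mathfrak o(\Delta)\le\mathfrak o(0)$, then $\widehat\cH(\Delta)\le2|\widehat b(\Delta)|$, so $\nf{M_\Delta}\le C\nf N$. Finally, a vanishing derivative means $\widehat b(\Delta')+\widehat\cH(\Delta,\Delta')=0$ for the associated bilinear form, which gives \eqref{eq:foc}.
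\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

\begin{proof}
\emph{Step 1: the limit law.}
Both $\widehat G-I$ and $N$ are $O_{\PP}(n^{-1/2})$. With probability tending to one, $\cE_t$ therefore holds for $t=n^{-1/4}$, and $\Gamma$ is feasible. By Lemma~\ref{lem:linear}, every $\Delta$ with $\mathfrak o(\Delta)\le\mathfrak o(0)$ is $O_{\PP}(n^{-1/2})$. Since $\cM$ is locally closed, a minimizer exists with probability tending to one, and the side constraint is inactive there.

Hence $\widehat\Delta=\widehat\Gamma-\Gamma$ satisfies \eqref{eq:foc} for all $\Delta'$ tangent to $\cM$ at $\widehat\Gamma$. These tangent spaces converge to $\cT$, and the distance from $\widehat\Delta$ to $\cT$ is $o_{\PP}(n^{-1/2})$. Let $\Pi$ be the orthogonal projection onto $\{M_\Delta:\Delta\in\cT\}$, and define $\Delta_n\in\cT$ by
\begin{equation}\label{eq:linearterm}
M_{\Delta_n}=-\Pi N .
\end{equation}
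Then $\widehat\Delta=\Delta_n+o_{\PP}(n^{-1/2})$. By \eqref{eq:N}, $\cH(\Delta_n,\Delta)=-\En\,\cL q_\Delta$ for all $\Delta\in\cT$. Thus $\Delta_n$ is an average of independent, identically distributed, centered terms, and its covariance is exactly $\cV/n$, where
\[
\cV=\cH^{-1}\cK\cH^{-1}
\]
and all forms are restricted to $\cT$. The central limit theorem gives the limit law.

\emph{Step 2: the worst direction.}
By Lemma~\ref{lem:curvature}, $\cV\preceq2\cH^{-1}\preceq120(1+\log\theta)\,\cI^{-1}$.

\emph{Step 3: the trace.}
We have $\Cov(q_\Delta,\cL q_{\Delta'})=-\cH(\Delta,\Delta')$. Hence $\cK$ is invertible, and the formula for the residual variance in linear regression gives
\[
(\cI-\cV^{-1})(\Delta)=\min_{\Delta'\in\cT}\Var(q_\Delta+\cL q_{\Delta'})\le\Var\bigl(q_\Delta+\tfrac12\cL q_\Delta\bigr).
\]
Average the two expressions in \eqref{eq:taylor} and condition on $Z$. The quadratic terms cancel, and we obtain
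\[
q_\Delta+\tfrac12\cL q_\Delta=\tr B_\Delta+\tfrac12\,\E[\xi\tp\nabla q_\Delta(a_J)\mid Z].
\]
Therefore $(\cI-\cV^{-1})(\Delta)\le\frac14\E\langle M_\Delta,\xi\,w(a_J)\tp\rangle^2$. Sum this over a basis of $\cT$ for which the matrices $M_\Delta$ are orthonormal, and use Bessel's inequality. With $\cV\preceq2\cH^{-1}$ and Lemmas~\ref{lem:residual} and~\ref{lem:curvature}, we get
\[
\tr(\cI\cV)-\dim\cT=\tr\bigl[(\cI-\cV^{-1})\cV\bigr]\le2\tr\bigl[(\cI-\cV^{-1})\cH^{-1}\bigr]\le\tfrac12\,\E\bigl[|\xi|^2|w(a_J)|^2\bigr]\le\frac{m\tau}2 .
\]
Dividing by $D=md/2$ gives \eqref{eq:average}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:old}}

\begin{proof}
\emph{Part (i).}
For $\varepsilon,\delta>0$, let $\Gamma_{12}(t)=\varepsilon(1+\delta t)$, $\Gamma_{23}(t)=1+t$, and $\Gamma_{13}=\Gamma_{12}+\Gamma_{23}$. At $t=0$, take $a_1=(\sqrt\varepsilon,0)$, $a_2=0$, and $a_3=(0,1)$. Then
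\[
z_1=\frac{u_1-u_2+\varepsilon/2}{\sqrt\varepsilon},\qquad z_2=u_3-u_2+\frac12,\qquad\lambda=\Bigl(\frac{z_1}{\sqrt\varepsilon},\ 1-\frac{z_1}{\sqrt\varepsilon}-z_2,\ z_2\Bigr).
\]
Up to centering, the likelihood score is $q=\delta z_1(z_1-\sqrt\varepsilon)/2+z_2(z_2-1)/2$, and $\cI\ge1/2$ by Lemma~\ref{lem:curvature}. With derivatives taken in $u$, the sandwich variance is
\[
\frac{\E\psi^2}{\bigl(\E\sum_j\omega_j(\partial_jq)^2\bigr)^2},\qquad\text{where }\psi=\sum\nolimits_j\bigl(\partial_j(\omega_j\partial_jq)-\omega_j\lambda_j\partial_jq\bigr).
\]
Put $\bar\omega=\omega_1+\omega_2$. Up to errors bounded by $\sqrt\varepsilon$ times a fixed polynomial in $|z|$ and $|u|$, we have $\varepsilon\psi=\delta\bar\omega(1-z_1^2)$ and $\varepsilon\sum_j\omega_j(\partial_jq)^2=\delta^2\bar\omega z_1^2$. By \eqref{eq:polar} and \eqref{eq:p}, $(Z_1,U)$ converges in distribution and with all moments as $\varepsilon\to0$. In the limit, $Z_1$ is standard normal and independent of $U$, and $U$ has a density on $\{u_1=u_2,\ r(e^u)>1\}$. The sandwich variance therefore tends to $2\E\bar\omega^2/(\delta\,\E\bar\omega)^2\ge2/\delta^2$, and $\delta$ is arbitrary.

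\emph{Part (ii).}
Take $a_1=(-1,0)$, $a_2=(0,\eta)$, and $a_3=(1,0)$. Tilting the law by $\exp(tz_1^2)$ gives a path in the enlarged model with $\Gamma_{13}(t)=4/(1-2t)$. Since $p\le\sum_j\varphi(\cdot-a_j)$, its Fisher information at $t=0$ is $\Var Z_1^2\le10+3+10$. By the convolution theorem \citep[Theorem~8.8]{vdV98}, every regular estimator has asymptotic variance at least $64/23>2$.

Now let $\Delta\in\Sz$, $B=B_\Delta$, and $b=\partial q_\Delta(0)/\partial z_2$. Since $q_\Delta$ vanishes at the vertices, $B_{11}=\eta b+\eta^2B_{22}$. Since $|\E Z|\le1$, we have $|b|\le|\nabla q_\Delta(\E Z)|+2\nf B\le2\cH(\Delta)^{1/2}$. Hence $|\Delta_{13}|=8|B_{11}|\le20\eta\,\cH(\Delta)^{1/2}$. The claim follows from $\cV\preceq2\cH^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
We build two distant clusters of sites whose extremal coefficients move in opposite directions with $t$. The frequencies of the clusters are then informative, but a Stein function cannot use them.

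\emph{Step 1: the model.}
Write $d=2^{k+1}$ and $z=(z',z'',z_0,z''')\in\R^k\times\R^k\times\R\times\R^{d-2k-2}$. The vertices are
\[
(\sigma,\ \one,\ L/2,\ \eta b^+_\sigma)\qquad\text{and}\qquad(\one,\ \sigma,\ -L/2,\ \eta b^-_\sigma),\qquad\sigma\in\{-1,1\}^k,
\]
where $\eta>0$ is fixed below. Let $j_+$ and $j_-$ index the two vertices with $\sigma=\one$. The first three blocks of the vertices span $\R^{2k+1}$ affinely. Choose among them an affine basis that includes $j_+$ and $j_-$, and set $b^\pm_\sigma=0$ for these $2k+2$ vertices. Let the remaining $b^\pm_\sigma$ be the standard basis of $\R^{d-2k-2}$. The $d$ vertices are then affinely independent.

For $|t|<1$, let $\Gamma_L(t)$ be the matrix of squared distances in the metric $I+t\diag(I_k,-I_k,0,0)$. The polynomial $q=(|z'|^2-|z''|^2)/2$ vanishes at all vertices, so $s_L=q-\E q$ by Lemma~\ref{lem:likelihood}. Let $\chi$ be a smooth, odd, nondecreasing function that equals one on $[1,\infty)$, and put
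\[
h=\chi(u_{j_+}-u_{j_-})=\chi(Lz_0).
\]

\emph{Step 2: variance between and within the clusters.}
By \eqref{eq:p}, $p$ is proportional to the maximum of $p_+\varphi(z_0-L/2)$ and $p_-\varphi(z_0+L/2)$, where $p_\pm$ are functions of $(z',z'',z''')$ that do not depend on $L$. The maximum differs from the sum by at most $(p_++p_-)\min_\pm\varphi(z_0\pm L/2)$. As $L\to\infty$, the joint moments of $(q,h)$ therefore converge to those of a mixture whose components are proportional to $p_\pm$ and have $h=\pm1$. By dominated convergence, these limits are continuous at $\eta=0$.

For $\eta=0$, the two components have equal mass. Under $p_+$, all coordinates are independent. Each $z''_i$ is $\mathcal N(1,1)$, so its square has mean $2$ and variance $6$. Each $z'_i$ has density $\varphi(|x|-1)/(2\Phi(1))$, so its square has mean $2+\kappa$, where $\kappa=\varphi(1)/\Phi(1)>0.287$, and variance at most $10/\Phi(1)-(2+\kappa)^2<6.7$. The component $p_-$ is symmetric. Thus $q$ has mean $\pm\beta$ in the two components, where $\beta=k\kappa/2$, and a common variance of at most $3.2k$. Since $\beta^2/(3.2k)>k/160$, we can fix $\eta>0$ such that
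\begin{equation}\label{eq:ratio}
\lim_{L\to\infty}\frac{\cI_L}{\E(q-\beta h)^2}\ge1+\frac k{160}\ge1+\frac{\log d}{250}.
\end{equation}

\emph{Step 3: Stein functions do not see the clusters.}
The gradient of $h$ in $u$ is bounded and vanishes unless $|z_0|\le1/L$. This event has probability at most $Cd\,e^{-L^2/8}$, because $p\le\sum_j\varphi(\cdot-a_j)$. By the Cauchy--Schwarz inequality,
\[
|\E[\psi_Lh]|=|\E[F_L\tp\nabla h]|\le C\sqrt d\,\exp(L^2/18-L^2/16)\to0 .
\]
A constant test function shows that $\E\psi_L=0$. Therefore
\[
1=\E[\psi_Lq]=\E[\psi_L(q-\beta h)]+o(1)\le\bigl(\E\psi_L^2\;\E(q-\beta h)^2\bigr)^{1/2}+o(1).
\]
Together with \eqref{eq:ratio}, this proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

\begin{proof}
Let $\cT=\Sz$, let $\Pi$ and $\Delta_n$ be as in \eqref{eq:linearterm}, and let $0<t\le t_0$.

\emph{Step 1: the linear term is feasible.}
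Let $\Pi_0$ be the orthogonal projection onto the matrices $[b,\ 2BS^{1/2}]$ with $b\in\R^m$ and $B$ symmetric. These represent the gradients of all quadratic polynomials, so $\Pi_0-\Pi$ is an orthogonal projection of rank $m$. Write $N=[N_1,N_2]$ with $N_2\in\R^{m\times m}$. The matrix $B$ that belongs to $\Pi_0N$ solves $2(BS+SB)=N_2S^{1/2}+S^{1/2}N_2\tp$. For a unit vector $v$, the Cauchy--Schwarz inequality and $S\succeq I$ give
\[
|v\tp Bv|=\Bigl|\int_0^\infty v\tp e^{-sS}N_2S^{1/2}e^{-sS}v\,\mathrm ds\Bigr|\le\tfrac12\nop N .
\]
Let $\cE$ be the intersection of $\cE_t$ with $\{\nf{(\Pi_0-\Pi)N}\le t\}$. By Lemma~\ref{lem:noise}, $\PP(\cE^c)\le Cd\log(ed)/(nt^2)$. On $\cE$, we have $\nop{2B_{\Delta_n}}\le2t$, and hence
\[
\Sigma_{\Gamma+\Delta_n}\succeq(1-2t)\Sigma_\Gamma\succeq(1-2t)^2\,\widetilde\Theta^+\succeq\widetilde\Theta^+/2 .
\]

\emph{Step 2: the upper bound.}
Work on $\cE$, and let $\Delta^\circ$ minimize $\mathfrak o$ over $\Sz$. By \eqref{eq:foc}, $\cH(\Delta^\circ-\Delta_n)\le Ct^2\nf N^2$. We have $\mathfrak o(\Delta)=\mathfrak o(\Delta^\circ)+\widehat\cH(\Delta-\Delta^\circ)$, and the feasible set is closed and contains $\Gamma+\Delta_n$. So the constrained minimizer exists, and $\widehat\Delta=\widehat\Gamma-\Gamma$ satisfies $\widehat\cH(\widehat\Delta-\Delta^\circ)\le\widehat\cH(\Delta_n-\Delta^\circ)$. With Lemma~\ref{lem:curvature}, it follows that
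\[
\cI(\widehat\Delta-\Delta_n)\le C\log(ed)\,t^2\nf N^2 .
\]
We have $\E\nf N^2\le4D/n$ by Lemma~\ref{lem:noise} and $\E\,\cI(\Delta_n)=\tr(\cI\cV)/n$. Minkowski's inequality and \eqref{eq:average} give
\[
\risk_T(\widehat\Gamma,\Gamma)\le\Bigl(\sqrt{1+\tau/d}+Ct\sqrt{\log(ed)}\Bigr)^2+\frac{CTd\log(ed)}{nt^2}.
\]
Put $\rho=d\log^2(ed)/n$. If $\rho\le1$, the choice $t=t_0\rho^{1/3}/\sqrt{\log(ed)}$ gives \eqref{eq:upper}. If $\rho>1$, then \eqref{eq:upper} holds because the risk is at most $T$.

\emph{Step 3: the lower bound.}
Identify $\one^\perp$ with $\R^m$. Draw $\Theta_0$ from the Wishart law with $m$ degrees of freedom and scale $I$, and define $\Gamma$ by $\Sigma_\Gamma=\varepsilon\Theta_0^{-1}$. Let $\varepsilon\to0$ with $n$ and $d$ fixed. The prior probability that $\max_{j,k}\Gamma_{jk}\le\gamma$ tends to one. By \eqref{eq:p}, the law of $Y/\sqrt\varepsilon$ converges in total variation to $\mathcal N(0,\Theta_0^{-1})$ for each $\Theta_0$. The truncated loss is bounded, and the radial variables are independent noise. By \eqref{eq:gaussinfo}, the left-hand side of \eqref{eq:minimax} is thus at least the Bayes risk for estimating $\Theta_0^{-1}$ by a symmetric matrix $\widetilde\Sigma$ from $n$ such normal observations, under the loss $\min\{\mathfrak l,T\}$ with
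\[
\mathfrak l=\frac n{2D}\tr\bigl[(\widetilde\Sigma\Theta_0-I)^2\bigr].
\]
The posterior is Wishart with $\nu=n+m$ degrees of freedom. Given the data, we can therefore write $\mathfrak l=\frac n{2D}\tr[(Q\Psi-I)^2]$, where $Q$ is a fixed symmetric matrix and $\Psi$ is Wishart with $\nu$ degrees of freedom and scale $I$. The expectation
\[
\E\tr\bigl[(Q\Psi-I)^2\bigr]=\nu(\nu+1)\tr Q^2+\nu(\tr Q)^2-2\nu\tr Q+m
\]
is smallest at $Q=I/(\nu+m+1)$, where it equals $2D/(\nu+m+1)$. The posterior mean $\bar{\mathfrak l}$ of $\mathfrak l$ is hence at least $n/(n+2d)$.

Given the data, $\mathfrak l$ is a nonnegative polynomial of degree at most four in independent normal variables. The $L^1$- and $L^2$-norms of such polynomials agree up to a numerical factor \citep[Chapter~5]{Jan97}, so the posterior second moment is at most $C\bar{\mathfrak l}^2$. Since $\min\{x,T\}\ge x-x^2/(4T)$, the posterior risk satisfies
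\[
\E\min\{\mathfrak l,T\}\ge\frac n{n+2d}\,\E\min\{\mathfrak l/\bar{\mathfrak l},\,T\}\ge\frac n{n+2d}\Bigl(1-\frac CT\Bigr).
\]
Averaging over the data gives \eqref{eq:minimax}.
\end{proof}

\end{document}
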